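\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\title{A counterexample to the Mityagin--Henkin conjecture in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Kolmogorov width $d_n(K)$ and the Bernstein width $b_n(K)$ of a compact convex symmetric set $K$ in a normed space. In 1963 Mityagin and Henkin conjectured that
\[
d_n(K)\le (n+1)\,b_n(K).
\]
We show that this inequality is false for every $n\ge1$, even for a cross-polytope in a finite-dimensional space. A larger approximating subspace does not repair it: for all $r\ge n\ge 1$ there is an example with $d_r(K)\ge\big(n+1+(n+1)^{-C}\big)b_n(K)$, where $C$ is an absolute constant. The corresponding inequality for Gelfand widths fails in the same way, and there the ambient space can be taken to be $\ell_\infty^N$. Finally, we observe that the conjectured factor $n+1$ is valid if the approximating subspace is enlarged and a small part of $K$, measured by any prescribed probability measure, is ignored.
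\end{abstract}

\maketitle

\section{Introduction}

\subsection{Widths of convex sets}
Let $X$ be a real normed space with closed unit ball $B_X$, and let $K\subset X$ be bounded, convex and symmetric about the origin. The error of the best approximation of $K$ by an $n$-dimensional linear subspace is the {\em Kolmogorov width}
\[
d_n(K)=\inf_{\dim L\le n}\ \sup_{x\in K}\dist(x,L).
\]
The radius of the largest $(n+1)$-dimensional ball inside $K$ is the {\em Bernstein width}
\[
b_n(K)=\sup\big\{\rho\ge0:\ \rho B_X\cap E\subset K\text{ for some subspace $E$ with }\dim E=n+1\big\}.
\]
We write $B_1^N$ and $B_\infty^N$ for the unit balls of the norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ on $\R^N$, and $e_1,\dots,e_N$ for the standard basis.

By Tikhomirov's theorem on the width of a ball \cite{Tik60}, we always have $b_n(K)\le d_n(K)$. This is the basic source of lower bounds in approximation theory. For instance, $n+1$ bumps with disjoint supports in a smoothness class span a ball in the uniform norm. How much can be lost by arguing in this way? Mityagin and Henkin \cite{MH63} proved that $d_n(K)\le(n+1)^2b_n(K)$, and they conjectured that every compact $K$ satisfies
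\begin{equation}\label{eq:MH}
d_n(K)\le(n+1)\,b_n(K);
\end{equation}
see also \cite[Chapter II]{Pin85}. The factor $n+1$ is suggested by the unit ball of $\ell_1$ viewed as a subset of $c_0$, which has $d_n=1$ and $b_n=1/(n+1)$.

Several results support \eqref{eq:MH}. If $X$ is a Hilbert space, Pukhov \cite{Puk79} proved it with the factor $\sqrt{e(n+1)}$. In a general space, a determinant argument of Pietsch gives a linear factor if $b_n$ is replaced by the geometric mean of $b_0,\dots,b_n$; see \cite{Pie87,Ull24}, and \cite{KNU25} for convex sets and applications to information-based complexity. Recently Ullrich \cite{Ull26} obtained the factor $e(n+1)$ in full generality, see Proposition~\ref{prop:upper} below. Thus the order of growth in \eqref{eq:MH} is correct, and what remains is the inequality as it was stated.

\subsection{Failure of the inequality for Kolmogorov widths}
Our main result is that \eqref{eq:MH} is false for each $n\ge1$.

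\begin{theorem}[Kolmogorov widths]\label{thm:kolm}
There is an absolute constant $C>0$ with the following property. For all integers $r\ge n\ge1$ there exist $N$ and a norm on $\R^N$ in which the cross-polytope $K=B_1^N$ satisfies
\[
d_r(K)\ \ge\ \Big(n+1+\frac1{(n+1)^{C}}\Big)\,b_n(K)\ >\ 0 .
\]
\end{theorem}

The case $r=n$ disproves the conjecture. The excess over $n+1$ does not depend on $r$. Hence there is no function $r(n)$, however fast it grows, for which $d_{r(n)}(K)\le(n+1)b_n(K)$ holds for all compact $K$.

The norm in Theorem~\ref{thm:kolm} is obtained from a small random perturbation $A=I+\alpha S$ of the identity map from $\ell_1^N$ to $\ell_\infty^N$. The Bernstein width of the identity is attained on the coordinate subspaces. It is also attained on some other subspaces, such as the plane $x_1+x_2+x_3=0$ for $n=1$, and the perturbation has to spoil all of them simultaneously. We use the symmetric part of $S$ against some of these subspaces and the antisymmetric part against the others. The zero entries and the random signs of $S$ keep the Kolmogorov width from decreasing by a comparable amount.

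\subsection{Failure of the inequality for Gelfand widths}
The error of the best recovery of a point of $K$ from $n$ linear measurements is governed by the {\em Gelfand width}
\[
d^n(K)=\inf_{\codim L\le n}\ \sup_{x\in K\cap L}\|x\|,
\]
where $L$ runs over closed subspaces of $X$. It also dominates $b_n(K)$, and one can ask whether \eqref{eq:MH} holds with $d^n$ in place of $d_n$. The same matrix shows that it does not, even in the uniform norm.

\begin{theorem}[Gelfand widths in the uniform norm]\label{thm:gelf}
There is an absolute constant $C>0$ such that for all integers $r\ge n\ge1$ there exist $N$ and a symmetric convex polytope $K\subset\ell_\infty^N$ with
\[
d^r(K)\ \ge\ \Big(n+1+\frac1{(n+1)^{C}}\Big)\,b_n(K)\ >\ 0 .
\]
\end{theorem}

\subsection{What remains true}
The next bound limits the size of any counterexample. It is not new: we attribute it, from memory, to Ullrich \cite{Ull26}. We include its short proof in Subsection~\ref{sec:upper}. Theorems~\ref{thm:kolm} and~\ref{thm:gelf} do not depend on it.

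\begin{proposition}[The inequality up to a factor $e$]\label{prop:upper}
For every $n\ge1$ and every bounded convex symmetric set $K$ in a normed space of dimension greater than $n$, we have
\[
\max\{d_n(K),d^n(K)\}\le\Big(1+\frac1n\Big)^n(n+1)\,b_n(K).
\]
\end{proposition}

Thus, for every $n\ge1$, the best factor in \eqref{eq:MH} lies strictly between $n+1$ and $e(n+1)$. We do not determine this factor. In particular, the excess in our examples is small, and they leave open whether the best factor is $(1+o(1))n$ as $n\to\infty$.

The failure for large $r$ in Theorem~\ref{thm:kolm} is a worst-case phenomenon. A standard leave-one-out argument shows that the factor $n+1$ suffices for most points of $K$.

\begin{proposition}[The inequality outside a set of small measure]\label{prop:measure}
Let $K$ be a compact convex symmetric set in a normed space, let $\mu$ be a Borel probability measure on $K$, and let $r\ge n\ge1$. Then there is a subspace $L$ of dimension at most $r$ such that
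\[
\mu\big\{x\in K:\ \dist(x,L)>(n+1)\,b_n(K)\big\}\le\frac n{r+1}.
\]
\end{proposition}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:kolm}}
Set
\[
m=n+1\ge2,\qquad W=2m^2,\qquad M=W+1,\qquad \alpha=m^{-C_0},
\]
where $C_0$ is a sufficiently large absolute constant. We call an $N\times N$ matrix $S$ {\em allowed} if its diagonal is zero and
\begin{equation}\label{eq:types}
(S_{ij},S_{ji})\in\big\{(1,0),\ (0,1),\ (W,-W-1),\ (-W-1,W)\big\}\qquad\text{for all } i\ne j.
\end{equation}
For such a matrix and $i\neq j$, put $G_{ij}=S_{ij}+S_{ji}$ and $D_{ij}=S_{ij}-S_{ji}$. Then $|S_{ij}|\le M$, and each pair $\{i,j\}$ is of one of two kinds:
\begin{equation}\label{eq:GD}
G_{ij}=1\ \text{ and }\ |D_{ij}|=1,\qquad\text{or}\qquad G_{ij}=-1\ \text{ and }\ |D_{ij}|=2W+1.
\end{equation}
We also write
\[
A=I+\alpha S,\qquad Q(x)=\ip{Sx}{x}=\sum_{i<j}G_{ij}x_ix_j .
\]

The theorem follows from two lemmas. The first one controls the Bernstein width. It holds for every allowed matrix, of any size.

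\begin{lemma}[No large sections]\label{lem:sections}
Let $S$ be allowed. There is no $m$-dimensional subspace $E\subset\R^N$ such that for every $y\in E\cap B_\infty^N$ one can find $a\in\R^N$ with
\begin{equation}\label{eq:lift}
\|a\|_1\le m+\frac\alpha2\qquad\text{and}\qquad\|y-Aa\|_\infty\le\alpha^2 .
\end{equation}
\end{lemma}

The second one controls the Kolmogorov width, and it is here that $S$ is chosen.

\begin{lemma}[Almost annihilating rows]\label{lem:rows}
Let $r\ge1$ and $0<\eta<1$. For all sufficiently large $N$ there is an allowed matrix $S$ with the following property. For every subspace $L\subset\R^N$ of dimension at most $r$ there are indices $j$ and $j'$ such that
\[
|(Au)_j|\le\eta\|u\|_1\qquad\text{and}\qquad|(A^{\mathsf T}u)_{j'}|\le\eta\|u\|_1\qquad\text{for all }u\in L .
\]
\end{lemma}

Let us first deduce Theorem~\ref{thm:kolm}. Put
\begin{equation}\label{eq:params}
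\gamma=\frac1{m+\alpha/2},\qquad \eta=\frac{\alpha^2}{m+2},
\end{equation}
and take $N>r$ and $S$ from Lemma~\ref{lem:rows}. Equip $\R^N$ with the norm
\[
\|a\|=\max\big\{\|Aa\|_\infty,\ \gamma\|a\|_1\big\},
\]
and let $K=B_1^N$. Since $K$ has nonempty interior, $b_n(K)>0$.

We claim that $b_n(K)\le\gamma$. Otherwise there are $\rho>\gamma$ and an $m$-dimensional subspace $V$ on which $\|a\|\ge\rho\|a\|_1$. The second term in the definition of the norm cannot account for this, so $\|Aa\|_\infty\ge\rho\|a\|_1$ on $V$. Then $E=AV$ has dimension $m$, and every $y\in E\cap B_\infty^N$ equals $Aa$ for some $a$ with $\|a\|_1\le1/\gamma$. This contradicts Lemma~\ref{lem:sections}.

Next, let $L$ be a subspace of dimension at most $r$, and let $j$ be given by Lemma~\ref{lem:rows}. If $u\in L$ and $\|e_j-u\|\le1$, then $\|u\|_1\le1+1/\gamma\le m+2$. Since $A_{jj}=1$, we obtain
\[
\|e_j-u\|\ge\big(A(e_j-u)\big)_j\ge1-\eta(m+2)=1-\alpha^2 .
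\]
Hence $d_r(K)\ge1-\alpha^2$, and therefore
\begin{equation}\label{eq:ratio}
\frac{d_r(K)}{b_n(K)}\ge(1-\alpha^2)\Big(m+\frac\alpha2\Big)\ge m+\frac\alpha4\ge m+m^{-C_0-2}.
\end{equation}
This proves the theorem with $C=C_0+2$.

\subsection{Proof of Lemma~\ref{lem:sections}}
Suppose that such a subspace $E$ exists. In this subsection, $O(t)$ denotes a number bounded in absolute value by $m^{C'}t$, where $C'$ is an absolute constant that does not depend on $C_0$. For vectors, the same notation refers to the norm $\|\cdot\|_\infty$. None of these bounds depends on $N$. As $m\ge2$, we can make each of the finitely many error terms $O(\alpha)$ below as small as we need by taking $C_0$ large.

\medskip
\noindent{\em Step 1: points with $m$ extreme coordinates.}
Let $y\in E\cap B_\infty^N$, and suppose that $|y_i|=1$ for all $i$ in a set $J$ of size $m$. Let $\epsilon$ be the vector that equals $y$ on $J$ and vanishes elsewhere. We claim that
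\begin{gather}
Q(\epsilon)\ge0,\label{eq:Qpos}\\
|y_k-\alpha(S\epsilon)_k|\le m^2\alpha\qquad\text{for all }k\notin J.\label{eq:off}
\end{gather}
In particular, \eqref{eq:off} implies
\begin{equation}\label{eq:small}
y=\epsilon+O(\alpha).
\end{equation}

To prove the claim, take $a$ as in \eqref{eq:lift}, and set $\lambda=\sum_{k\notin J}|a_k|$. Since $\|Sa\|_\infty\le M\|a\|_1$, we have $a=y+O(\alpha)$. Thus $\sum_{i\in J}|a_i|=m+O(\alpha)$, and the bound on $\|a\|_1$ forces $\lambda=O(\alpha)$. It follows that $\|a-\epsilon\|_1=O(\alpha)$, so $Sa=S\epsilon+O(\alpha)$ and
\begin{equation}\label{eq:first-order}
y=a+\alpha S\epsilon+O(\alpha^2).
\end{equation}
Taking the inner product with $\epsilon$, we get
\[
m=\ip a\epsilon+\alpha Q(\epsilon)+O(\alpha^2)\le m+\frac\alpha2-\lambda+\alpha Q(\epsilon)+O(\alpha^2).
\]
Hence
\[
0\le\lambda\le\alpha\Big(Q(\epsilon)+\frac34\Big).
\]
Since $Q(\epsilon)$ is an integer, this gives \eqref{eq:Qpos}. We also have $Q(\epsilon)\le\binom m2$, because $|G_{ij}|=1$. So for $k\notin J$, formula \eqref{eq:first-order} yields
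\[
|y_k-\alpha(S\epsilon)_k|\le\lambda+O(\alpha^2)\le\alpha\left(\binom m2+1\right)\le m^2\alpha ,
\]
which is \eqref{eq:off}. Notice that this bound does not involve the large parameter $W$.

\medskip
\noindent{\em Step 2: the structure of $E$.}
Fix a vertex $y^0$ of the $m$-dimensional polytope $E\cap B_\infty^N$. There is a set $J_0$ of $m$ indices such that $|y^0_i|=1$ for $i\in J_0$ and the corresponding coordinate functionals are linearly independent on $E$. By \eqref{eq:small}, all other coordinates of $y^0$ are $O(\alpha)$. For $i\in J_0$, let $h^i\in E$ be the vector that agrees with $y_i^0e_i$ on $J_0$. These vectors form a basis of $E$, and $y^0=\sum_{i\in J_0}h^i$.

Fix $i\in J_0$, and let $t$ be the largest number for which $y'=y^0-th^i$ belongs to $B_\infty^N$. Then $0<t\le2$, and the coordinates of $y'$ in $J_0\setminus\{i\}$ are still $\pm1$. There are two possibilities.
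\begin{itemize}
\item If $t=2$, then $|y'_i|=1$. Applying \eqref{eq:small} to $y'$ with $J=J_0$, we find that $h^i=g^i+O(\alpha)$, where $g^i=y^0_ie_i$. We call such an index $i$ {\em free}.
\item If $t<2$, then $|y'_k|=1$ for some $k=k(i)\notin J_0$. Apply \eqref{eq:small} to $y'$ with $J=(J_0\setminus\{i\})\cup\{k\}$. The $i$th coordinate gives $t=1+O(\alpha)$. The other coordinates then give $h^i=g^i+O(\alpha)$, where $g^i=y_i^0e_i-y'_ke_k$.
\end{itemize}

Let $F$ be the set of free indices. For each $k$ in the range of the map $i\mapsto k(i)$, call
\[
B=\{k\}\cup\{i:\ k(i)=k\}
\]
a {\em block}. The blocks and $F$ are pairwise disjoint. The integer vector $\sum_ig^i$ equals $y^0+O(\alpha)$, so it vanishes outside $J_0$. Its $k$th coordinate is a sum of $|B|-1$ signs. Hence {\em every block has odd size, at least three}. The vectors $g^i$ with $k(i)=k$ span a hyperplane
\[
H_B=\{x\in\R^B:\ \ell_B(x)=0\},\qquad\text{where}\quad\ell_B(x)=\sum_{i\in B}s_ix_i
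\]
for suitable signs $s_i=\pm1$. Thus the span of all the $g^i$ is
\[
E_0=\R^F\oplus\bigoplus_BH_B .
\]
Define $T:E_0\to E$ by $Tg^i=h^i$. The coefficient of $g^i$ in a vector $x\in E_0$ is $\pm x_i$, so
\begin{equation}\label{eq:T}
Tx=x+O(\alpha\|x\|_\infty)\qquad\text{for all }x\in E_0.
\end{equation}
In particular, for every block $B$ we have
\begin{equation}\label{eq:relation}
\ell_B(z)=O(\alpha\|z\|_\infty)\qquad\text{for all }z\in E.
\end{equation}

Call $\epsilon\in E_0$ a {\em pattern} if its coordinates lie in $\{-1,0,1\}$, it has no zero in $F$, and it has exactly one zero in each block. We claim that Step~1 applies to every pattern. Indeed, the support $J$ of a pattern $\epsilon$ has size $m$. The missing coordinate of each block can be recovered from $\ell_B(x)=0$, so $\|x\|_\infty\le m\max_{i\in J}|x_i|$ for all $x\in E_0$. Together with \eqref{eq:T}, this gives
\begin{equation}\label{eq:determine}
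\|z\|_\infty\le2m\max_{i\in J}|z_i|\qquad\text{for all }z\in E.
\end{equation}
Hence restriction to $J$ is a bijection from $E$ onto $\R^J$. Let $y^\epsilon\in E$ be the vector that agrees with $\epsilon$ on $J$. The vector $y^\epsilon-T\epsilon$ is $O(\alpha)$ on $J$, and therefore everywhere by \eqref{eq:determine}. Thus $y^\epsilon=\epsilon+O(\alpha)$. Since the coordinates of $y^\epsilon$ in $J$ are exactly $\pm1$, we conclude that $y^\epsilon\in B_\infty^N$. So every pattern satisfies \eqref{eq:Qpos}, and $y^\epsilon$ satisfies \eqref{eq:off}.

\medskip
\noindent{\em Step 3: the antisymmetric part of $S$.}
We show that any three distinct indices $i,j,k$ of the same block $B$ satisfy
\begin{equation}\label{eq:balanced}
G_{ij}G_{jk}G_{ki}=1.
\end{equation}
To simplify notation, call these indices $1,2,3$. Since all blocks have odd size, we can choose $v\in E_0$ with coordinates in $\{-1,0,1\}$ as follows: its zeros in $B$ are exactly $1,2,3$, it has one zero in each other block, and it has no zero in $F$. (We allow $v=0$.) Put
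\[
p^1=s_2e_2-s_3e_3,\qquad p^2=s_3e_3-s_1e_1,\qquad p^3=s_1e_1-s_2e_2 .
\]
The six vectors $p^l\pm v$, $l=1,2,3$, counted with multiplicity, are patterns, and their sum is zero. Hence the sum $z\in E$ of the six corresponding vectors $y^\epsilon$ is $O(\alpha)$. By \eqref{eq:relation},
\begin{equation}\label{eq:second-order}
\ell_B(z)=O(\alpha^2).
\end{equation}

On the other hand, let $\epsilon=p^l\pm v$. Inside $B$, the vectors $y^\epsilon$ and $\epsilon$ can differ only at the index $l$, where $\epsilon_l=0$. Since $\ell_B(\epsilon)=0$, we have $\ell_B(y^\epsilon)=s_ly^\epsilon_l$. So \eqref{eq:off} gives
\[
\big|\ell_B(y^\epsilon)-\alpha s_l(S\epsilon)_l\big|\le m^2\alpha .
\]
When we add these six estimates, the terms that contain $v$ cancel. We obtain $|\ell_B(z)-2\alpha\Theta|\le6m^2\alpha$, where
\[
\Theta=\sum_{l=1}^3s_l(Sp^l)_l=s_1s_2D_{12}+s_2s_3D_{23}+s_3s_1D_{31}.
\]
Comparing this with \eqref{eq:second-order}, we see that $|\Theta|\le3m^2+1$.

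Suppose that \eqref{eq:balanced} fails. By \eqref{eq:GD}, either one or three of the terms of $\Theta$ equal $\pm(2W+1)$, and the remaining ones equal $\pm1$. In both cases
\[
|\Theta|\ge2W-1=4m^2-1>3m^2+1 .
\]
This contradiction proves \eqref{eq:balanced}.

\medskip
\noindent{\em Step 4: the symmetric part of $S$.}
We finish the proof by finding a pattern that violates \eqref{eq:Qpos}. Let $B$ be a block. Condition \eqref{eq:balanced} says that the signed graph $G$ is balanced on $B$ in the sense of Harary \cite{Har53}. Explicitly, fix $i_0\in B$, and put $\sigma_{i_0}=1$ and $\sigma_i=G_{i_0i}$ for the other $i\in B$. Then $G_{ij}=\sigma_i\sigma_j$ for all distinct $i,j\in B$.

Split $B$ into two classes according to the value of $s_i\sigma_i$. Exactly one class has odd size, and we remove one index from it. Now choose $\epsilon^B\in\{-1,0,1\}^B$ that vanishes only at the removed index and is such that the numbers $s_i\epsilon^B_i$ sum to zero in each class. Then
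\[
\sum_{i\in B}s_i\epsilon_i^B=0\qquad\text{and}\qquad\sum_{i\in B}\sigma_i\epsilon_i^B=0 .
\]
The first equality says that $\epsilon^B\in H_B$. The second one gives
\[
Q(\epsilon^B)=\frac12\bigg[\Big(\sum_{i\in B}\sigma_i\epsilon_i^B\Big)^2-(|B|-1)\bigg]=-\frac{|B|-1}2\le-1 .
\]
Consider the random pattern
\[
\epsilon=\sum_{i\in F}\xi_ie_i+\sum_B\xi_B\epsilon^B,
\]
where all $\xi_i$ and $\xi_B$ are independent uniform signs. The cross terms have mean zero and $Q(e_i)=0$, so $\mathbb E\,Q(\epsilon)=\sum_BQ(\epsilon^B)$. If there is at least one block, this expectation is negative. If there are no blocks, then $|F|=m\ge2$, and $Q(\epsilon)$ has mean zero and variance $\binom m2>0$. In both cases some pattern has $Q(\epsilon)<0$. This contradicts \eqref{eq:Qpos} and proves Lemma~\ref{lem:sections}.

\subsection{Proof of Lemma~\ref{lem:rows}}
The zero entries of $S$ take care of the large coordinates of a vector, as in Erd\H os's construction of tournaments with Sch\"utte's property \cite{Erd63}. Cancellation takes care of the small coordinates. The coordinates in between are removed by a pigeonhole argument over scales, familiar from strong regularity lemmas \cite{AFKS00}.

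Put $\delta=\eta/(3rM)$ and $q=\lceil r/\delta\rceil$. Define $\theta_1>\dots>\theta_{q+1}>0$ by
\[
\theta_1=\delta,\qquad\theta_{p+1}=\min\Big\{\frac{\theta_p}2,\ \frac{\delta^2}{8r}\,4^{-r/\theta_p}\Big\}.
\]
Choose the pairs $(S_{ij},S_{ji})$, $i<j$, independently and uniformly among the four options in \eqref{eq:types}. Each off-diagonal entry then has mean zero and vanishes with probability $1/4$. With probability tending to $1$ as $N\to\infty$, the following two statements hold.
\begin{itemize}
\item[(i)] For every set $H$ of at most $r/\theta_q$ indices, there are at least $\frac12\,4^{-|H|}N$ indices $j\notin H$ such that $S_{ji}=0$ for all $i\in H$.
\item[(ii)] For all $i\ne i'$ we have $\big|\sum_jS_{ji}S_{ji'}\big|\le M^2\theta_{q+1}N$.
\end{itemize}
Indeed, for a fixed $H$, the count in (i) is binomial with parameters $N-|H|$ and $4^{-|H|}$. For a fixed pair $i,i'$, the sum in (ii) consists of $N-2$ independent terms with mean zero, each bounded by $M^2$. By Hoeffding's inequality, each condition fails with probability exponentially small in $N$, and there are only polynomially many conditions. Since $S^{\mathsf T}$ has the same distribution as $S$, we can fix $S$ such that both $S$ and $S^{\mathsf T}$ satisfy (i) and (ii). It now suffices to find the index $j$, since $j'$ is found in the same way.

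Let $u^1,\dots,u^{r'}$, $r'\le r$, be an Auerbach basis of $(L,\|\cdot\|_1)$. Thus $\|u^t\|_1=1$, and the coefficients of every $u\in L$ in this basis are at most $\|u\|_1$ in absolute value. Set $w_i=\sum_t|u_i^t|$, so that $\sum_iw_i\le r$. By the pigeonhole principle, there is $p\le q$ for which
\begin{equation}\label{eq:medium}
\sum_{i:\ \theta_{p+1}<w_i\le\theta_p}w_i\le\frac rq\le\delta .
\end{equation}
The set $H=\{i:w_i>\theta_p\}$ has at most $r/\theta_p$ elements. Let $v^t$ be the restriction of $u^t$ to the set $\{i:w_i\le\theta_{p+1}\}$. Then $\|v^t\|_1\le1$ and $\|v^t\|_2^2\le\theta_{p+1}$, so (ii) gives
\[
\|Sv^t\|_2^2\le M^2N\|v^t\|_2^2+M^2\theta_{q+1}N\|v^t\|_1^2\le2M^2N\theta_{p+1}.
\]
Hence the number of indices $j$ such that $|(Sv^t)_j|>M\delta$ for some $t$ is at most
\[
\frac{2rN\theta_{p+1}}{\delta^2}\le\frac14\,4^{-r/\theta_p}N<\frac12\,4^{-|H|}N .
\]
By (i), there is therefore an index $j\notin H$ such that $S_{ji}=0$ for all $i\in H$ and $|(Sv^t)_j|\le M\delta$ for all $t$. By \eqref{eq:medium}, the remaining coordinates contribute at most $M\delta$ to $|(Su^t)_j|$. Moreover, $|u_j^t|\le\theta_p\le\delta$ because $j\notin H$. Thus
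\[
|(Au^t)_j|\le\delta+2\alpha M\delta\le3M\delta=\frac\eta r\qquad\text{for all }t.
\]
Expanding $u\in L$ in the Auerbach basis, we conclude that $|(Au)_j|\le\eta\|u\|_1$.

\subsection{Proof of Theorem~\ref{thm:gelf}}
Keep $\gamma$ and $\eta$ from \eqref{eq:params}, and let $A$ be the matrix used in the proof of Theorem~\ref{thm:kolm}. Consider the polytope
\[
K=A\,B_1^N+\eta B_\infty^N\subset\ell_\infty^N .
\]
It has nonempty interior, so $b_n(K)>0$. Suppose that $b_n(K)>\gamma$. Then $\gamma B_\infty^N\cap E\subset K$ for some $m$-dimensional subspace $E$. Hence every $y\in E\cap B_\infty^N$ can be written as $Aa+v$, where $\|a\|_1\le1/\gamma=m+\alpha/2$ and $\|v\|_\infty\le\eta/\gamma\le\alpha^2$. This contradicts Lemma~\ref{lem:sections}. Thus $b_n(K)\le\gamma$.

Every subspace of codimension at most $r$ has the form $L^\perp$ with $\dim L\le r$. By Lemma~\ref{lem:rows}, there is an index $j'$ such that
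\[
|\ip{Ae_{j'}}{u}|\le\eta\|u\|_1\qquad\text{for all }u\in L.
\]
By the Hahn--Banach theorem, there is $v\in\eta B_\infty^N$ with $\ip vu=\ip{Ae_{j'}}u$ for all $u\in L$. The vector $x=Ae_{j'}-v$ then belongs to $K\cap L^\perp$, and $x_{j'}\ge1-\eta$. Hence $d^r(K)\ge1-\alpha^2$, and the computation \eqref{eq:ratio} finishes the proof.

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}
Let $\Delta_k$ be the supremum of $|\det(VU)|$ over all linear maps $U:\ell_2^k\to X$ that send the unit ball into $K$ and all linear maps $V:X\to\ell_2^k$ of norm at most $1$. If $\Delta_n=0$, then $K$ spans a space of dimension less than $n$, and both widths vanish. So assume that $\Delta_n>0$.

Take such a pair $U,V$ with $k=n+1$, and let $s$ be the smallest singular value of $VU$. Then $\|U\xi\|\ge s\|\xi\|_2$ for all $\xi$, which gives $s\le b_n(K)$. Restricting to the top $n$ singular directions shows that the product of the other singular values is at most $\Delta_n$. Thus
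\[
\Delta_{n+1}\le b_n(K)\,\Delta_n .
\]

Now take a pair $U,V$ with $k=n$ and $\det(VU)\ne0$. The operator $P=U(VU)^{-1}V$ has rank $n$. For $x\in K$, $f\in B_{X^*}$ and $\theta=1/(n+1)$, define
\[
U'(\xi,t)=\sqrt{1-\theta}\,U\xi+\sqrt\theta\,tx,\qquad V'z=\big(\sqrt{1-\theta}\,Vz,\ \sqrt\theta f(z)\big).
\]
We have $\|V'\|\le1$, and by the Cauchy--Schwarz inequality $U'$ sends the unit ball into $K$. The Schur complement formula gives
\[
(1-\theta)^n\theta\,|\det(VU)|\,|f(x-Px)|=|\det(V'U')|\le b_n(K)\,\Delta_n .
\]
Both $d_n(K)$ and $d^n(K)$ are at most $\sup_{x\in K}\|x-Px\|$. It remains to take the supremum over $x$ and $f$, and to let $|\det(VU)|$ tend to $\Delta_n$.

\subsection{Proof of Proposition~\ref{prop:measure}}
Call a term of a finite sequence in $K$ {\em isolated} if its distance to the span of the other terms exceeds $(n+1)b_n(K)$. A sequence has at most $n$ isolated terms. Indeed, suppose that $x_0,\dots,x_n$ are isolated. Then there is $\rho>b_n(K)$ such that
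\[
\Big\|\sum_{i=0}^na_ix_i\Big\|\ge(n+1)\rho\max_i|a_i|\ge\rho\sum_{i=0}^n|a_i|
\]
for all real $a_0,\dots,a_n$. So these vectors span an $(n+1)$-dimensional space whose ball of radius $\rho$ lies in $K$, which is impossible.

Draw $x_1,\dots,x_{r+1}$ independently from $\mu$. By symmetry, $x_{r+1}$ is isolated with probability at most $n/(r+1)$. By Fubini's theorem, the same bound holds for some fixed values of $x_1,\dots,x_r$. Their span is the required subspace $L$.

\begin{thebibliography}{99}

\bibitem{AFKS00}
N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy,
\emph{Efficient testing of large graphs},
Combinatorica \textbf{20} (2000), 451--476.

\bibitem{Erd63}
P.~Erd\H os,
\emph{On a problem in graph theory},
Math. Gaz. \textbf{47} (1963), 220--223.

\bibitem{Har53}
F.~Harary,
\emph{On the notion of balance of a signed graph},
Michigan Math. J. \textbf{2} (1953--54), 143--146.

\bibitem{KNU25}
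D.~Krieg, E.~Novak and M.~Ullrich,
\emph{On the power of adaption and randomization},
Forum Math. Sigma \textbf{13} (2025).

\bibitem{MH63}
B.~S.~Mityagin and G.~M.~Henkin,
\emph{Inequalities between $n$-diameters} (in Russian),
Proceedings of the Seminar on Functional Analysis, Voronezh, \textbf{7} (1963), 97--103.

\bibitem{Pie87}
A.~Pietsch,
\emph{Eigenvalues and $s$-Numbers},
Cambridge University Press, 1987.

\bibitem{Pin85}
A.~Pinkus,
\emph{$n$-Widths in Approximation Theory},
Springer, 1985.

\bibitem{Puk79}
S.~V.~Pukhov,
\emph{Inequalities between the Kolmogorov and the Bernstein diameters in a Hilbert space},
Math. Notes \textbf{25} (1979), 320--326.

\bibitem{Tik60}
V.~M.~Tikhomirov,
\emph{Diameters of sets in function spaces and the theory of best approximations},
Russian Math. Surveys \textbf{15} (1960), no.~3, 75--111.

\bibitem{Ull24}
M.~Ullrich,
\emph{Inequalities between $s$-numbers},
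Adv. Oper. Theory \textbf{9} (2024).

\bibitem{Ull26}
M.~Ullrich,
\emph{On bounds between all $s$-numbers and widths of convex sets},
preprint, 2026 (cited from memory).

\end{thebibliography}

\end{document}
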